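# A short proof that the Brownian web is a two-dimensional black noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis and Feldheim proved that the Brownian web is a two-dimensional black noise. The hard step is to recover the web from its restrictions to the two sides of a line parallel to the time axis. We replace their approximation scheme and excursion analysis by one application of Itô's formula to the function $\zeta\log\zeta$. We also prove blackness directly, so the whole proof uses only the existence of the web and textbook stochastic calculus. The same argument lets us cut the web along the graph of any continuous function of bounded variation.

## 1. Introduction

### The theorem

Write points of the plane as $z=(s,x)$, with time first, so the time axis is horizontal. The *Brownian web* [1, 3, 11] is a family of continuous paths $X^z=(X^z_t)_{t\ge s}$ with $X^z_s=x$, one for each $z\in\mathbb R^2$. Every finite subfamily is a system of coalescing Brownian motions: the paths move independently until they meet, and stay together afterwards.

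Let $\mathcal F$ be the σ-field generated by all the paths. All σ-fields contain the null sets. A path *leaves* an open set $U\subset\mathbb R^2$ at the first time its graph is outside $U$. Let $\mathcal F_U$ be generated by all the paths, each stopped on leaving $U$. Clearly $\mathcal F_U$ increases with $U$. Since graphs are connected,

$$\mathcal F_{U\cup V}=\mathcal F_U\vee\mathcal F_V\qquad\text{for disjoint open }U,V.\tag{1}$$

We write $\otimes$ for the join of independent σ-fields. Rectangles are open, have sides parallel to the axes, and may be unbounded. A *grid* is the collection of rectangles, called cells, into which finitely many horizontal and vertical lines cut the plane. The *first chaos* consists of all $f\in L^2(\mathcal F)$ such that $f=\sum_{R}\mathbb E[f\mid\mathcal F_R]$ for every grid, the sum being over its cells.

**Theorem 1** (Ellis–Feldheim [2]). *The Brownian web is a two-dimensional black noise. That is:*

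* *(a) If a horizontal or vertical line cuts a rectangle $R$ into $R'$ and $R''$, then $\mathcal F_R=\mathcal F_{R'}\otimes\mathcal F_{R''}$.*
* *(b) Translations act measurably and preserve the measure, and translation by $v$ sends $\mathcal F_R$ to $\mathcal F_{R+v}$.*
* *(c) The σ-fields $\mathcal F_R$ generate $\mathcal F$.*
* *(d) The first chaos is $\{0\}$.*

Conditions (a)–(c) define a noise as in [2], and (d) is the definition of black [14, Definitions 1.2 and 1.3].

We realize the web on the Polish space $\Omega$ of [3], on which translations act. Then (b) and (c) are immediate, as in [2]. The content is in (a) and (d), which depend only on the joint law of the paths.

### Previous work

Black noises were discovered by Tsirelson and Vershik [15]. Tsirelson [12, 13] proved that the web is a one-dimensional black noise in the time direction. The other known two-dimensional examples are critical percolation (Schramm and Smirnov [9]) and the directed landscape (Ganguly, Ginsburg and Himwich [4]).

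The only proof of Theorem 1 that I know is that of [2]. To cut along a horizontal line, it builds a perturbed path that switches between the web and an auxiliary Brownian motion within distance $\varepsilon$ of the line. The true and perturbed paths form a planar process with three states. This process is decomposed into excursions, and two hitting probabilities are shown to be $O(\varepsilon)$ and $\Omega(\varepsilon\log(1/\varepsilon))$. The auxiliary randomness is then removed, and the result is carried from half-planes to strips and then to rectangles. Vertical cuts and blackness are deduced from Tsirelson's one-dimensional theorem and his general theorem [14, Theorem 1.13].

### What is new

1. **Horizontal cuts (Section 3).** Two Brownian motions with nondecreasing covariation that can separate only at the origin never separate (Lemma 4). This takes one use of Itô's formula, and it gives the horizontal cut in every open set at once. It replaces Sections 3–5 of the arXiv version of [2]. No perturbed process, excursion decomposition or hitting estimate is needed.
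2. **Blackness (Section 4).** We deduce it directly from the fact that a Brownian graph misses any given point other than its starting point. Neither of Tsirelson's theorems is used.
3. **Curved cuts (Section 5).** One extra term in Itô's formula gives a partial answer to Open Problem 1 of [2], which asks to which domains the noise extends.

For completeness, Section 2 proves the two routine facts that [2] treats as evident or known.

Several ideas are borrowed. Proving measurability by comparing two conditionally independent copies is the method of Yamada and Watanabe [17]. Showing that their difference has no local time is a standard route to uniqueness; see Le Gall [5]. Prokaj [7] uses the sum and difference of two solutions in a related problem, and Le Jan and Raimond [6] study an analogous interface between two white noises. Harmonic test functions at a corner are familiar from Varadhan and Williams [16]. Inequality (6) below is a version of the first level of the revealment inequality of Schramm and Steif [10]. No result of these papers is assumed.

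## 2. Two routine facts

Let $\mathcal F_t=\mathcal F_{(-\infty,t)\times\mathbb R}$ be the natural filtration. For stochastic calculus, for which we refer to [8], filtrations are augmented in the usual way. In martingale terms, the definition of the web gives:

**(W)** Each $X^z$ is an $(\mathcal F_t)$-Brownian motion from its starting time. Two paths stay together once they meet, and $d\langle X^z,X^w\rangle_t=\mathbf 1\{X^z_t=X^w_t\}\,dt$.

In particular, the difference of two paths is a Brownian motion of variance 2 absorbed at $0$.

**Lemma 2** (independence). *If $U$ and $V$ are disjoint open sets, then $\mathcal F_U$ and $\mathcal F_V$ are independent.*

*Proof.* Take finitely many paths $X^1,\dots,X^m$, each starting in $U$ or in $V$. Call a path *alive* from its start until it leaves its set. Let $I_i$ be the half-open time interval from the start of $X^i$ until it dies or meets a live path of smaller index. Take independent Brownian motions $\beta^i$, independent of the web. Starting from the earliest starting time, put

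$$dB^i=\mathbf 1_{I_i}\,dX^i+\mathbf 1_{I_i^c}\,d\beta^i .$$

For $i\ne j$ we have $X^i\ne X^j$ on $I_i\cap I_j$. By (W) and Lévy's characterization, the $B^i$ are independent Brownian motions.

The $i$th stopped path follows the increments of $B^i$ until it dies or meets a live path of smaller index. In the second case it then follows that stopped path. Live paths from $U$ never meet live paths from $V$. By induction on $i$, the stopped paths from $U$ and those from $V$ are therefore functions of disjoint subfamilies of the $B^i$. ∎

Write $U^{<q}$ and $U^{>q}$ for the parts of $U$ strictly before and strictly after time $q$.

**Lemma 3** (vertical cuts).

*(i) Let $X$ be a web path started at or before time $q$, and put $w_n=(q+1/n,\lfloor nX_q\rfloor/n)$. Along a subsequence the following holds almost surely. For every open $U\ni(q,X_q)$, every $t>q$ and all large $n$, the path $X^{w_n}$ meets $X$ before time $t$, and both graphs lie in $U$ between time $q$ and the meeting.*

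*(ii) For every open $U$ we have $\mathcal F_U=\mathcal F_{U^{<q}}\otimes\mathcal F_{U^{>q}}$.*

*Proof.* (i) The point $w_n$ is $\mathcal F_q$-measurable and takes countably many values. So, given $\mathcal F_{q+1/n}$, the difference $X-X^{w_n}$ is a Brownian motion of variance 2 absorbed at $0$. Its initial value tends to $0$. Hence its absorption time tends to $q$ and its maximal modulus tends to $0$, in probability, and almost surely along a subsequence. Since $X$ is continuous, (i) follows.

(ii) Independence is Lemma 2, and the inclusion $\supset$ is clear. Let $X$ start in $U$ and leave it at time $\tau$. If $X$ starts after time $q$, then $X_{\cdot\wedge\tau}$ is $\mathcal F_{U^{>q}}$-measurable.

Otherwise, $X_{\cdot\wedge\tau\wedge q}$ is $\mathcal F_{U^{<q}}$-measurable. It determines the event $\{\tau>q\}$ and, on that event, the points $w_n$. On that event, for $t>q$, part (i) shows that $X_{t\wedge\tau}$ is the limit of the values at time $t$ of the paths $X^{w_n}$ stopped on leaving $U^{>q}$. So $X_{\cdot\wedge\tau}$ is measurable for the join. ∎

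## 3. Horizontal cuts

**Lemma 4.** *Let $X$ and $Y$ be Brownian motions in a common filtration, started at time $s$ from the same point $x$. Let $L$ be the local time of $X-Y$ at $0$, and let $\sigma\ge s$ be a stopping time. Suppose that almost surely, on $(s,\sigma)$,*

* *(A) $d\langle X,Y\rangle\ge0$, and*
* *(B) $dL$ is carried by $\{t:X_t=Y_t=0\}$.*

*Then $X=Y$ up to time $\sigma$.*

*Proof.* Consider the process

$$Z=|X-Y|+i(X+Y),$$

which lives in the closed right half-plane. By Tanaka's formula, $Z-L$ is a complex martingale. Since $\langle X-Y,X+Y\rangle=0$, the complex bilinear bracket of $Z$ is

$$\langle Z,Z\rangle=\langle X-Y\rangle-\langle X+Y\rangle=-4\langle X,Y\rangle .$$

For $0<\varepsilon<1$, let $h(\zeta)=(\zeta+\varepsilon)\log(\zeta+\varepsilon)-\zeta$. This function is holomorphic on $\operatorname{Re}\zeta>-\varepsilon$, with $h'(\zeta)=\log(\zeta+\varepsilon)$ and $h''(\zeta)=1/(\zeta+\varepsilon)$. Itô's formula gives

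$$d\operatorname{Re}h(Z)=dM+\log|Z+\varepsilon|\,dL-2\operatorname{Re}\frac1{Z+\varepsilon}\,d\langle X,Y\rangle,\tag{2}$$

where $M=\operatorname{Re}\int h'(Z)\,d(Z-L)$. Before time $\sigma$, the second term equals $(\log\varepsilon)\,dL$ by (B), and the third term is nonpositive by (A).

Fix $N>|Z_s|$ and let $\rho=\sigma\wedge(s+N)\wedge\inf\{t:|Z_t|\ge N\}$. Up to time $\rho$, the integrand $h'(Z)$ is bounded, so $\mathbb EM_\rho=0$. Also $|h(Z)|\le C_N$ up to time $\rho$, with $C_N$ independent of $\varepsilon$. Integrating (2) and taking expectations gives

$$\log(1/\varepsilon)\;\mathbb EL_\rho\le 2C_N .$$

Letting $\varepsilon\to0$ yields $\mathbb EL_\rho=0$. By Tanaka's formula, $\mathbb E|X-Y|_{t\wedge\rho}=\mathbb EL_{t\wedge\rho}=0$ for every $t$. Now let $N\to\infty$. ∎

**Proposition 5.** *For every open set $O$ and every horizontal line $\ell$, we have $\mathcal F_O=\mathcal F_{O\setminus\ell}$.*

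*Proof.* By translation, assume $\ell=\mathbb R\times\{0\}$. Put $U=O\setminus\ell$ and $\mathcal G=\mathcal F_U$.

Take two copies $(X^z)$ and $(Y^z)$ of the web that are conditionally independent given $\mathcal G$. That is, use regular conditional probabilities to give $\Omega\times\Omega$ the symmetric law determined by

$$\widetilde{\mathbb E}[\xi(\omega)\eta(\omega')]=\mathbb E\big[\xi\,\mathbb E[\eta\mid\mathcal G]\big].$$

For $\xi\in L^2$ we have $\widetilde{\mathbb E}(\xi(\omega)-\xi(\omega'))^2=2\,\mathbb E(\xi-\mathbb E[\xi\mid\mathcal G])^2$. Therefore

$$\xi\text{ is }\mathcal G\text{-measurable}\iff\xi\text{ a.s. takes the same value in both copies.}\tag{3}$$

Fix $z=(s,x)\in O$. Write $X=X^z$ and $Y=Y^z$, and let $\sigma$ be the first time either leaves $O$. It suffices to prove that $X=Y$ up to time $\sigma$. Indeed, they then leave $O$ together, so by (3) the path $X^z$ stopped on leaving $O$ is $\mathcal G$-measurable. We check the hypotheses of Lemma 4.

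*Step 1: both copies satisfy (W) in their joint filtration.* By Lemma 3, $\mathcal G=\mathcal F_{U^{<q}}\vee\mathcal F_{U^{>q}}$ for every $q$. The first σ-field is contained in $\mathcal F_q$, and the second is independent of $\mathcal F_q$ by Lemma 2.

Let $\xi$ and $\eta$ be bounded and $\mathcal F_q$-measurable. Then $\mathbb E[\eta\mid\mathcal G]=\mathbb E[\eta\mid\mathcal F_{U^{<q}}]$ is also $\mathcal F_q$-measurable. So for any $(\mathcal F_t)$-martingale $M$ and $t>q$,

$$\widetilde{\mathbb E}\big[(M_t-M_q)(\omega)\,\xi(\omega)\eta(\omega')\big]=\mathbb E\big[(M_t-M_q)\,\xi\,\mathbb E[\eta\mid\mathcal G]\big]=0 .$$

Thus martingales of the first copy, and by symmetry of the second, remain martingales in the joint filtration.

*Step 2: away from the line, $Y$ follows the first web.* We claim that almost surely

$$\text{each }t\in(s,\sigma)\text{ with }Y_t\ne0\text{ has a neighbourhood on which }Y=X^w\text{ for some }w\in\mathbb Q^2.\tag{4}$$

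Almost surely, Lemma 3(i) holds for $Y$ at all rational $q>s$. By (3), almost surely $X^w$ and $Y^w$ agree until they leave $U$, for all $w\in\mathbb Q^2$.

Given $t$, choose a rational $q\in(s,t)$ such that the graph of $Y$ over $[q,t]$ lies in $U$. By Lemma 3(i), some $Y^w$, with $w\in\mathbb Q^2$ and starting after time $q$, merges with $Y$ before time $t$ without leaving $U$. It then stays in $U$ until after time $t$. Hence $Y=Y^w=X^w$ near $t$, proving (4).

*Step 3: (A) and (B) hold.* Near a time as in (4), the pair $(X,Y)$ equals a coalescing pair $(X^z,X^w)$. By (W), the bracket of that pair is nondecreasing. Its difference has no local time at $0$, because the difference is absorbed there and so its modulus is a martingale.

The increments of brackets and local times over an interval depend only on the paths over that interval. Apply this to the countably many $w\in\mathbb Q^2$ and intervals with rational endpoints. We obtain

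$$d\langle X,Y\rangle\ge0\quad\text{and}\quad dL=0\qquad\text{on }\{t\in(s,\sigma):Y_t\ne0\}.$$

The set $\{t:Y_t=0\}$ is Lebesgue-null, and $|d\langle X,Y\rangle|\le dt$ by the Kunita–Watanabe inequality. This gives (A). Since $dL$ is always carried by $\{X=Y\}$, we also get (B). Lemma 4 completes the proof. ∎

**Proof of Theorem 1(a).** Vertical cuts are Lemma 3(ii). If a horizontal line $\ell$ cuts $R$ into $R'$ and $R''$, then Proposition 5 and (1) give $\mathcal F_R=\mathcal F_{R\setminus\ell}=\mathcal F_{R'}\vee\mathcal F_{R''}$. These two σ-fields are independent by Lemma 2. ∎

## 4. Blackness

**Proof of Theorem 1(d).** Let $f$ be in the first chaos, and write $f_R=\mathbb E[f\mid\mathcal F_R]$. A grid with two cells gives $\mathbb Ef=2\,\mathbb Ef$, so $f$ and all the $f_R$ are centred. By Lemma 2, $\sum_R\|f_R\|^2=\|f\|^2$ for every grid, where the norms are those of $L^2$.

Let the $n$th grid be cut by the lines $t=k/n$ and $x=k/n$, for integers $|k|\le n^2$. Let $\mu_n$ put mass $\|f_R\|^2$ at one point of each of its cells $R$. Pass to a subsequence along which $\mu_n$ converges vaguely to a finite measure $\mu$ on $\mathbb R^2$.

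Choose points $z_1,\dots,z_m$ that are not atoms of $\mu$, and a time $T$ later than all of them. Let $g$ be a bounded measurable function of the paths $X^{z_1},\dots,X^{z_m}$ up to time $T$. Such variables $g$ are dense in $L^2(\mathcal F)$, because $\mu$ has at most countably many atoms and $X^{(s,y)}\to X^{(s,x)}$ in probability as $y\to x$. So it suffices to show that $\mathbb E[fg]=0$.

Let $\Gamma$ be the union of the graphs of these $m$ paths up to time $T$. It is compact, and $\mathbb P(z\in\Gamma)=0$ unless $z$ is one of the $z_i$. By Fubini's theorem,

$$\mathbb E\,\mu(\Gamma)=0.\tag{5}$$

For a cell $R$ of the $n$th grid, let $\tau_R$ be the first time at which $\Gamma$ meets the closure $\overline R$, with $\tau_R=\infty$ if it never does. Both $\tau_R$ and the $m$ paths up to time $\tau_R\wedge T$ are measurable for $\mathcal F_{\mathbb R^2\setminus\overline R}$. Hence, for any other cell $S$, so are

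$$g\,\mathbf 1\{\tau_R=\infty\},\qquad f_S\,\mathbf 1\{\tau_S\le\tau_R<\infty\},\qquad f_S\,\mathbf 1\{\tau_S<\tau_R<\infty\}.$$

By Lemma 2, the centred variable $f_R$ is independent of that σ-field, so it is orthogonal to all three. The first orthogonality gives

$$\mathbb E[fg]=\mathbb E\Big[g\sum_Rf_R\mathbf 1\{\tau_R<\infty\}\Big].$$

The other two show that the terms of this sum are orthogonal. Indeed, split the product of the terms for $R$ and $S$ according to whether $\tau_S\le\tau_R$ or $\tau_R<\tau_S$, and exchange the roles of $R$ and $S$ in the second case. Since $f_R$ is also independent of $\tau_R$, the Cauchy–Schwarz inequality gives

$$(\mathbb E[fg])^2\le\|g\|^2\;\mathbb E\sum_R\|f_R\|^2\,\mathbf 1\{\overline R\cap\Gamma\ne\emptyset\}.\tag{6}$$

Let $\Gamma^\delta$ be the closed $\delta$-neighbourhood of $\Gamma$. For each realization and all large $n$, the sum in (6) is at most $\mu_n(\Gamma^\delta)$. As $\Gamma^\delta$ is compact, the upper limit of the sum is at most $\mu(\Gamma^\delta)$. This holds for every $\delta>0$, so the upper limit is at most $\mu(\Gamma)$, which vanishes almost surely by (5). The sum is bounded by $\|f\|^2$, so dominated convergence gives $\mathbb E[fg]=0$. ∎

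This completes the proof of Theorem 1.

## 5. Curved cuts

**Theorem 6.** *Let $K$ be a finite union of vertical lines and of graphs $\{(t,\gamma(t)):t\in\mathbb R\}$, where each $\gamma$ is continuous and locally of bounded variation. Let $U$ and $V$ be disjoint open subsets of an open set $O$, with $O\setminus(U\cup V)\subset K$. Then $\mathcal F_O=\mathcal F_U\otimes\mathcal F_V$.*

*Proof.* Lemma 4 remains true when the set in (B) is replaced by $\{t:X_t=Y_t=\gamma(t)\}$. To see this, use

$$Z=|X-Y|+i(X+Y-2\gamma).$$

The martingale part is now $Z-L+2i\gamma$, and the bracket is unchanged. Formula (2) gains the single term $2\arg(Z+\varepsilon)\,d\gamma$. Its integral up to time $\rho$ is bounded by $\pi$ times the variation of $\gamma$ on $[s,s+N]$, uniformly in $\varepsilon$. So again $\mathbb EL_\rho=0$.

The proof of Proposition 5 now applies with $\ell$ the graph of $\gamma$, and with $Y_t\neq\gamma(t)$ in place of $Y_t\ne0$. The set $\{t:Y_t=\gamma(t)\}$ is almost surely Lebesgue-null by Fubini's theorem.

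Vertical lines can be removed by Lemma 3(ii) and (1). Removing the pieces of $K$ one at a time gives

$$\mathcal F_O=\mathcal F_{O\setminus K}\subset\mathcal F_{U\cup V}\subset\mathcal F_O .$$

Conclude by (1) and Lemma 2. ∎

For example, the web factorizes into its parts inside and outside any polygon or any bounded convex domain. We do not claim that bounded variation is the optimal condition.
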